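\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Kiss}{\operatorname{Kiss}}

\begin{document}

\title[Hyperbolic manifolds with many systoles]
{A short construction of hyperbolic manifolds with many systoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

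\begin{abstract}
D\'oria, Freire and Murillo proved that in each dimension $n\geq2$ some
compact arithmetic hyperbolic manifold has congruence coverings of
arbitrarily large volume $v$ with at least
$Cv^{1+\frac{1}{3n(n+1)}}/\log v$ systoles. We give a short proof of this
theorem, whose only non-elementary ingredient is the compactness of
arithmetic quotients. It yields the larger exponent
$1+\frac{1}{(n+1)(n+2)}$, and a variant yields
$1+\frac{2(n-2)}{(n+1)(n+2)}$ for $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed \emph{hyperbolic $n$-manifold}, that is, a compact
quotient of the hyperbolic space $\HS^n$ by a discrete group of isometries
acting freely. The shortest closed geodesics of $M$ are its \emph{systoles}.
We write $\sys(M)$ for their length. Their number, counted with orientation,
is the \emph{kissing number} $\Kiss(M)$.

Extending work of Parlier on surfaces \cite{Par13}, Fortier Bourque and Petri
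\cite{FBP22} showed that
\begin{equation}\label{eq:upper}
\Kiss(M)\leq A_n\vol(M)\,\frac{e^{(n-1)\sys(M)/2}}{\sys(M)},
\end{equation}
where $A_n$ depends only on $n$. It follows that $K_n(v)$, the largest kissing
number of a closed hyperbolic $n$-manifold of volume at most $v$, is
subquadratic in $v$.

The known superlinear lower bounds come from arithmetic. Schmutz Schaller
\cite{Sch97} reached every exponent below $4/3$ for surfaces, and D\'oria and
Murillo \cite{DM21} adapted his method to cusped $3$-manifolds. D\'oria, Freire
and Murillo \cite{DFM24} then treated closed manifolds of all dimensions. Their
main theorem is the statement below with $3n(n+1)$ in place of $(n+1)(n+2)$.
For $n\geq4$ we know of no other proof of it; see \cite{Mur26} for a recent
survey of the subject. Our aim is to give a simpler one. As
$(n+1)(n+2)<3n(n+1)$ for $n\geq2$, it also gives a stronger result.

\begin{maintheorem}\label{th:main}
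Let $n\geq2$. There are a compact arithmetic hyperbolic $n$-manifold $M$ of the
first type, a constant $C>0$, and principal congruence coverings $M_j\to M$
with degrees tending to infinity, such that
\[
\Kiss(M_j)\geq C\,\frac{\vol(M_j)^{1+\frac{1}{(n+1)(n+2)}}}{\log\vol(M_j)}.
\]
Consequently,
\[
\limsup_{v\to\infty}\frac{\log K_n(v)}{\log v}\geq1+\frac{1}{(n+1)(n+2)}.
\]
\end{maintheorem}

We start from Schmutz Schaller's observation that if $s\in\SL_2(\Z)$ has trace
$a>2$, then $-s^2=1-as$ represents a systole of the principal congruence
subgroup of level $a$ (see \cite[Section 5]{Mur26}). For cocompact spin groups
in high dimension one has to work over a field larger than $\Q$. The usual
trace estimate \cite{BS94,KSV07,Mur19} then loses a constant factor, and no
longer shows that $s^2$ is shortest. In \cite{DFM24} the systole is instead
$s^3$, $s^6$ or $s^9$, in an extension of index two of a principal congruence
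subgroup. It is identified through a study of quartic Salem numbers and of the
asymptotics of their powers.

Our first point is that the loss can be avoided by choosing the field well.
Over $\Q(\sqrt7)$ the original observation holds in every dimension, provided
that the Galois conjugate of the trace has absolute value at least $1$
(Proposition \ref{prop:systole}). The reason is just that $2\sqrt7>5$. Our
second point is that there is no need to count conjugacy classes. We count the
axes that pass near one base point, by the pigeonhole principle, and deduce a
lower bound for the total length of the systoles. This replaces both the Prime
Geodesic Theorem and the analysis of orbits and isotropy groups of closed
geodesics.

Several ingredients are taken from earlier work, and reproved here. The use of
spin groups and real parts is due to Murillo \cite{Mur19}. The length
inequality of Section \ref{sec:length} is \cite[Proposition 3.1]{DFM24}, where
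it is obtained from Vahlen matrices; we read it off from a computation in
\cite[Section 3]{Mur19}. The idea of enlarging the conjugate of a trace by
passing to a bounded power is from \cite{DFM24}, and so is that of looking for
systoles in a totally geodesic surface. That few traces force high
multiplicities is a familiar principle \cite{LS94,Sch97}.

The proof of Theorem \ref{th:main} ends in Section \ref{sec:proof}. In Section
\ref{sec:high} we apply the same argument to axes that are not confined to a
surface, and the gain in the exponent becomes of order $1/n$ rather than
$1/n^2$.

\begin{maintheorem}\label{th:high}
For $n\geq3$, Theorem \ref{th:main} holds with the exponent
$1+\frac{2(n-2)}{(n+1)(n+2)}$.
\end{maintheorem}

\noindent\textbf{Comments and an open question.}
In dimension $3$, a separate argument in \cite{DFM24} gives the exponent $4/3$.
We recover neither that result nor the exponent $4/3$ for surfaces. On the
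other hand, the rate of growth of the systole found for congruence coverings in
\cite{Mur19} is $\sys\sim\frac{8}{n(n+1)}\log\vol$, and for any sequence with
this rate \eqref{eq:upper} limits the exponent to $1+\frac{4(n-1)}{n(n+1)}$. So
a gain of larger order than $1/n$ would require manifolds with longer systoles.

\begin{question}
Can one reach $1+\frac{2(n-1)}{n(n+1)}$ in every dimension? This exponent
equals $4/3$ for both $n=2$ and $n=3$.
\end{question}

\section{Preliminaries}

We fix $n\geq2$. The constants implied by $\ll$ and $\gg$ are positive and
depend only on $n$.

\subsection{Hyperbolic space}
Give $E=\R^{n+1}$, with basis $e_0,\dots,e_n$, the quadratic form
\[
f=-\sqrt7\,x_0^2+x_1^2+\dots+x_n^2
\]
and the associated bilinear form $\langle\cdot,\cdot\rangle$. Our model of
$\HS^n$ is $\{f=-1,\ x_0>0\}$, with $\cosh d(p,q)=-\langle p,q\rangle$ and base
point $o=7^{-1/4}e_0$.

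A subset $Y\subset\HS^m$, $m\geq2$, is a \emph{net} if for some $D$ every point
is within distance $D$ of $Y$. A ball of radius $R-D$ is then covered by the
balls of radius $D$ about the points of $Y$ in the concentric ball of radius
$R$. Comparing volumes, we get for large $R$
\begin{equation}\label{eq:net}
\#\{y\in Y: d(p,y)\leq R\}\gg e^{(m-1)R}.
\end{equation}
The constant depends on $D$, which in our applications depends only on $n$.

\subsection{The Clifford algebra and the Spin group}
The Clifford algebra of $f$ is generated by $e_0,\dots,e_n$, subject to
$e_0^2=-\sqrt7$, $e_i^2=1$ for $i\geq1$, and $e_ie_j=-e_je_i$ for $i\neq j$. The
increasing products $e_I=\prod_{i\in I}e_i$, for $I\subset\{0,\dots,n\}$, form
a basis. An element $u=\sum u_Ie_I$ is \emph{even} if only sets of even size
occur, and its \emph{real part} is $u_\R=u_\emptyset$. Reversing the order of
products defines an anti-involution $u\mapsto u^*$, which preserves real parts.
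As $(e_Ie_J)_\R=0$ for $I\neq J$, we have $(uv)_\R=(vu)_\R$, so the real part
is invariant under conjugation. For $u,v\in E$ we have
$(uv)_\R=\langle u,v\rangle$, and for every $u$
\begin{equation}\label{eq:norm}
(uu^*)_\R=\sum_{0\notin I}u_I^2-\sqrt7\sum_{0\in I}u_I^2 .
\end{equation}

The group $\Spin(n,1)$ consists of the even elements $s$ with $ss^*=1$ and
$sEs^*=E$. The action $s\cdot v=svs^*$ maps it onto the group of orientation
preserving isometries of $\HS^n$, with kernel $\{\pm1\}$ (see
\cite[Section 2]{Mur19}).

\subsection{Translations}\label{sec:transl}
The subgroup $\Spin(2,1)$ consists of the elements
\begin{equation}\label{eq:quat}
s=x+y\,e_1e_2+z\,e_0e_1+w\,e_0e_2,\qquad x^2+y^2-\sqrt7\,(z^2+w^2)=1 .
\end{equation}
It is a copy of $\SL_2(\R)$, acting in the usual way on the plane
$\HS^2\subset\HS^n$ given by $x_3=\dots=x_n=0$, and $2s_\R$ is the trace. By a
\emph{translation} we mean an element of $\Spin(n,1)$ conjugate to an element
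\eqref{eq:quat} with $x>1$. We use the following textbook facts on $\SL_2(\R)$
\cite[\S\S7.34--7.35]{Bea83}.

A translation $s$ has a unique invariant line, its \emph{axis}, which we orient
in the direction of motion. If $\ell(s)$ is the displacement along the axis,
then
\begin{equation}\label{eq:CH}
\cosh\frac{\ell(s)}{2}=s_\R\qquad\text{and}\qquad s^2=2s_\R\,s-1 .
\end{equation}
The square $s^2$ is a translation with the same oriented axis and with real
part $2s_\R^2-1$. A translation in $\Spin(2,1)$ is determined by its oriented
axis and its real part, and the distance $\rho$ from $o$ to the axis satisfies
\begin{equation}\label{eq:axis}
\sinh\frac{d(o,s\cdot o)}{2}=\cosh\rho\,\sinh\frac{\ell(s)}{2}.
\end{equation}

\section{Length inequality in $\Spin(n,1)$}\label{sec:length}

\begin{prop}\label{prop:length}
Every $s\in\Spin(n,1)$ satisfies
\begin{equation}\label{eq:dist}
\cosh^2\frac{d(o,s\cdot o)}{2}=\sum_{0\notin I}s_I^2 .
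\end{equation}
Hence $\cosh\bigl(d(p,s\cdot p)/2\bigr)\geq|s_\R|$ for all $p\in\HS^n$.
\end{prop}

\begin{proof}
We have $o^{-1}=-o$, and conjugation by $o$ changes the sign of an even $e_I$
exactly when $0\in I$. Therefore
\[
\cosh d(o,s\cdot o)=-(sos^*o)_\R=\bigl(s\,(os^*o^{-1})\bigr)_\R
=\sum_{0\notin I}s_I^2+\sqrt7\sum_{0\in I}s_I^2 .
\]
Adding $1=(ss^*)_\R$, expanded by \eqref{eq:norm}, and dividing by $2$ gives
\eqref{eq:dist}. The inequality follows for $p=o$, and then for all $p$ by
conjugation.
\end{proof}

\section{Arithmetic subgroups of $\Spin(n,1)$}

\subsection{A lattice of the first type}\label{sec:lattice}
Let $\OO=\Z[\sqrt7]$ be the ring of integers of $\Q(\sqrt7)$, and denote Galois
conjugation by $a\mapsto a'$. Every nonzero $a\in\OO$ has $|aa'|\geq1$. So two
distinct elements of $\OO$ with conjugates in $[-1,1]$ differ by at least
$1/2$, and
\begin{equation}\label{eq:few}
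\#\{a\in\OO: 0\leq a\leq T,\ |a'|\leq1\}\leq2T+1 .
\end{equation}

We shall use the following case of the compactness criterion of
Borel--Harish-Chandra and Mostow--Tamagawa \cite{BHC62,MT62}: \emph{if a
quadratic form over $\Q(\sqrt7)$ has signature $(m,1)$, $m\geq2$, and its
conjugate is definite, then the $\OO$-points of its orthogonal group and of its
spin group are cocompact lattices in the respective real groups.}

Let $\QQ$ be the ring of even elements with coefficients in $\OO$, and put
\[
\Gamma=\QQ\cap\Spin(n,1),\qquad\Delta=\QQ\cap\Spin(2,1).
\]
By the criterion, these groups act properly and cocompactly on $\HS^n$ and
$\HS^2$ respectively. The group $\Gamma=\Spin_f(\OO)$ and its subgroups of
finite index are, by definition, arithmetic \emph{of the first type}.

For $u\in\QQ$, the conjugate of \eqref{eq:norm} is
\begin{equation}\label{eq:pos}
\bigl((uu^*)_\R\bigr)'=\sum_{0\notin I}(u_I')^2+\sqrt7\sum_{0\in I}(u_I')^2 ,
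\end{equation}
which is positive unless $u=0$. It also shows that
\begin{equation}\label{eq:conj}
|s_\R'|\leq1\quad\text{for }s\in\Gamma,\text{ with equality only for }s=\pm1 .
\end{equation}

\subsection{Congruence subgroups}
The \emph{principal congruence subgroup} of level $a\in\OO\setminus\{0\}$ is
$\Gamma(a)=\Gamma\cap(1+a\QQ)$. It is the kernel of
$\Gamma\to(\QQ/a\QQ)^\times$, so it is normal and of finite index. For nonzero
$t\in\OO$ we set
\[
M(t)=\Gamma(2t)\backslash\HS^n,\qquad M=M(1).
\]

\begin{lemma}\label{lem:free}
No element of $\Gamma(2)$ other than $\pm1$ fixes a point of $\HS^n$. Thus $M$
is a compact manifold, and $M(t)\to M$ is a principal congruence covering.
\end{lemma}

\begin{proof}
If $r\in\Gamma(2)\setminus\{\pm1\}$, then $r_\R\in1+2\OO$ is nonzero, and
$|r_\R'|<1$ by \eqref{eq:conj}. Hence $|r_\R|>1$, and Proposition
\ref{prop:length} applies.
\end{proof}

The next estimate is cruder than that of \cite[Section 5]{Mur19}, but it needs
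no hypothesis on the primes dividing the level.

\begin{lemma}\label{lem:vol}
We have $\vol(M(t))\ll|tt'|^{(n+1)(n+2)/2}$.
\end{lemma}

\begin{proof}
Put $N=\#(\OO/2t\OO)=4|tt'|$. The group $\Gamma$ preserves
$L=\bigoplus\OO e_i$, and so acts on $L/2tL$. Let $\Gamma_j$ be the subgroup
fixing the classes of all the $e_i$ with $i>j$. Then
$\Gamma=\Gamma_n\supset\dots\supset\Gamma_0\supset\Gamma(2t)$.

Let $1\leq j\leq n$ and $s\in\Gamma_j$. For $i>j$, the $i$th coordinate of
$s\cdot e_j$ is
\[
\langle s\cdot e_j,e_i\rangle\equiv\langle s\cdot e_j,s\cdot e_i\rangle=0
\pmod{2t}.
\]
So the $\Gamma_j$-orbit of $e_j$ in $L/2tL$ has at most $N^{j+1}$ elements, that
is, $[\Gamma_j:\Gamma_{j-1}]\leq N^{j+1}$.

If $s\in\Gamma_0$ and $i\geq1$, then
$(s\cdot e_i-e_i)s=se_i-e_is=2\sum_{I\ni i}s_Ie_Ie_i$ has coefficients in
$2t\OO$. Every nonempty $I$ of even size contains some $i\geq1$, so
$s_I\in t\OO$ for all such $I$. Modulo $2t$, this leaves $4$ values for each of
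these coefficients and $N$ values for $s_\R$. Hence
$[\Gamma_0:\Gamma(2t)]\ll N$, and $[\Gamma:\Gamma(2t)]\ll N^{1+2+\dots+(n+1)}$.
\end{proof}

\section{Congruence coverings with explicit systoles}

\subsection{Squares of translations}
This is the step for which the field was chosen.

\begin{prop}\label{prop:systole}
Let $s\in\Gamma$ be a translation whose real part $t$ satisfies $|t'|\geq1/2$.
Then the axis of $s$ projects onto a systole of $M(t)$, and
$\cosh\bigl(\sys(M(t))/2\bigr)=2t^2-1$.
\end{prop}

\begin{proof}
By \eqref{eq:CH}, the element $-s^2=1-2ts$ lies in $\Gamma(2t)$, and it moves
the axis of $s$ along itself by a distance $\ell$ with $\cosh(\ell/2)=2t^2-1$.
By Proposition \ref{prop:length}, it remains to show that $|r_\R|\geq2t^2-1$
for every $r\neq1$ in $\Gamma(2t)$.

Write $r=1+2tu$ with $0\neq u\in\QQ$, and let $\xi=(uu^*)_\R\in\OO$. Taking
real parts in $(r-1)(r-1)^*=2-r-r^*$ gives
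\[
r_\R=1-2t^2\xi .
\]
So it is enough to prove that $|\xi|\geq1$. By \eqref{eq:pos} and
\eqref{eq:conj},
\[
0<\xi'=\frac{1-r_\R'}{2(t')^2}\leq4 .
\]
If $\xi\in\Z$, then $\xi=\xi'\geq1$. If not, $\xi-\xi'$ is a nonzero integer
multiple of $2\sqrt7$, and $|\xi|\geq2\sqrt7-4>1$.
\end{proof}

\subsection{The total length of the systoles}
We do not have to decide which axes project onto the same systole.

\begin{prop}\label{prop:count}
Suppose that $m$ distinct oriented lines of $\HS^n$ pass within distance $1$ of
$o$ and project onto systoles of $M(t)$. Then
\[
\Kiss(M(t))\cdot\sys(M(t))\gg m\vol(M(t)).
\]
\end{prop}

\begin{proof}
Let $G$ and $H$ be the images of $\Gamma$ and $\Gamma(2t)$ in the isometry
group of $\HS^n$. Let $\mu$ be the sum of the length measures of all oriented
lines that project onto systoles of $M(t)$. Since $G$ normalizes $H$, it acts
isometrically on $M(t)$, and so it preserves $\mu$. If $F$ is a Borel set
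meeting each $H$-orbit exactly once, then $\mu(F)=\Kiss(M(t))\cdot\sys(M(t))$.

The ball $B$ of radius $2$ about $o$ has $\mu(B)\geq2m$. As $g$ runs over $G$,
the sets $gB$ cover each point at most $c$ times, where
$c=\#\{g\in G:gB\cap B\neq\emptyset\}$ depends only on $n$. The sets $g^{-1}F$
cover each point exactly $[G:H]$ times, because $H$ acts freely. Therefore
\[
c\,\mu(F)\geq\sum_{g\in G}\mu(F\cap gB)=\sum_{g\in G}\mu(g^{-1}F\cap B)
=[G:H]\,\mu(B).
\]
Finally, $[G:H]=\vol(M(t))/\vol(G\backslash\HS^n)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{lemma}\label{lem:many}
There are arbitrarily large $x\in\OO$ for which $\Delta$ contains $\gg x$
translations with real part $x$ whose oriented axes are distinct and pass
within distance $1$ of $o$.
\end{lemma}

\begin{proof}
The elements of $\Delta$ are the solutions $(x,y,z,w)\in\OO^4$ of the equation
in \eqref{eq:quat}, and for them \eqref{eq:dist} reads
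$\cosh^2(d(o,s\cdot o)/2)=x^2+y^2$. Let $T$ be large. The orbit $\Delta\cdot o$
is a net in $\HS^2$, so by \eqref{eq:net} there are $\gg T^2$ solutions with
$x^2+y^2\leq T^2$. We may exchange $x$ and $y$ and change their signs, so at
least one eighth of these have $|y|\leq x$.

By \eqref{eq:conj} and \eqref{eq:few}, the coordinate $x$ takes at most $2T+1$
values. Hence a single value $x\leq T$ is shared by $\gg T$ solutions with
$|y|\leq x$. They all satisfy $\cosh^2(d(o,s\cdot o)/2)\leq2x^2$, and $\Delta$
acts properly, so $x\to\infty$ as $T\to\infty$. Once $x\geq2$, these solutions
are translations, with distinct oriented axes by Section \ref{sec:transl}. By
\eqref{eq:axis}, the distance $\rho$ from $o$ to any of these axes satisfies
\[
\cosh^2\rho=\frac{x^2+y^2-1}{x^2-1}\leq\frac{2x^2-1}{x^2-1}\leq\frac73
<\cosh^21 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
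Take $x$ and the translations given by Lemma \ref{lem:many}. If $|x'|\geq1/2$,
put $t=x$. Otherwise replace each translation by its square. This keeps the
oriented axes, and the new real part $t=2x^2-1$ has $|t'|=1-2(x')^2>1/2$. In
both cases
\[
x\leq t\leq2x^2\qquad\text{and}\qquad 1/2\leq|t'|\leq1 .
\]
By Proposition \ref{prop:systole}, all these axes project onto systoles of
$M(t)$. By Lemma \ref{lem:vol}, their number $m$ satisfies
\[
m\gg x\gg t^{1/2}\gg\vol(M(t))^{\frac{1}{(n+1)(n+2)}} .
\]
Proposition \ref{prop:systole} also shows that $\sys(M(t))\to\infty$ as
$x\to\infty$. Since $M(t)$ contains an embedded open ball of radius
$\sys(M(t))/2$, we get $\vol(M(t))\to\infty$ and $\sys(M(t))\ll\log\vol(M(t))$.
So the degree of $M(t)\to M$ tends to infinity, and Proposition
\ref{prop:count} gives
\[
\Kiss(M(t))\gg\frac{\vol(M(t))^{1+\frac{1}{(n+1)(n+2)}}}{\log\vol(M(t))}.
\qedhere
\]
\end{proof}

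\begin{remark}
Like the manifolds of \cite{DFM24}, these coverings contain totally geodesic
surfaces with the same systolic length. Indeed,
$S(t)=(\Delta\cap\Gamma(2t))\backslash\HS^2$ is a congruence covering of the
closed surface $S(1)$, and the elements of least displacement found above lie
in $\Delta\cap\Gamma(2t)$. The map $S(t)\to M(t)$ is injective, by a reflection
argument as in \cite{Mil76}. Suppose that $r\in\Gamma(2t)$ sends a point
$p\in\HS^2$ into $\HS^2$. For $i\geq3$, the element $e_ire_i\in\Gamma(2t)$
agrees with $r$ at $p$, so it equals $\pm r$ by Lemma \ref{lem:free}. The sign
is $+$ because $r_\R\neq0$. Thus $r$ involves no $e_i$ with $i\geq3$, and
$r\in\Delta$.
\end{remark}

\section{The case $n\geq3$}\label{sec:high}

We now use translations whose axes pass through $o$ in arbitrary directions.

\begin{lemma}\label{lem:squares}
Let $n\geq3$. There are arbitrarily large $t\in\OO$ with $1/2<t'\leq1$ for
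which the equation $t^2-\sqrt7\,(z_1^2+\dots+z_n^2)=1$ has $\gg t^{n-2}$
solutions $z\in\OO^n$.
\end{lemma}

\begin{proof}
The form $h=-t^2+\sqrt7\sum z_i^2$ has signature $(n,1)$, and its conjugate
$h'$ is definite. The sheet $X=\{h=-1,\ t>0\}$ is a model of $\HS^n$ in which
$t$ is the hyperbolic cosine of the distance from $p=(1,0,\dots,0)$. Let
$\Lambda$ be the subgroup of $\mathrm{O}(h,\OO)$ preserving $X$. By Section
\ref{sec:lattice}, the orbit $\Lambda p$ is a net in $X$.

Galois conjugation maps $\Lambda$ into the compact group $\mathrm{O}(h',\R)$.
In that group, the matrices with upper left entry greater than $1/2$ form an
open neighbourhood $U$ of the identity. The sets $Ug'$, $g\in\Lambda$, cover
the closure of the image of $\Lambda$, so finitely many of them,
$Ug_1',\dots,Ug_k'$, do. Every $g\in\Lambda$ can therefore be written as $ug_i$
with $u\in\Lambda$ and $u'\in U$, and then $d(gp,up)=d(g_ip,p)$ is bounded. It
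follows that the points of $X\cap\OO^{n+1}$ with $t'>1/2$ still form a net.
They have $t'\leq1$ by the conjugate equation.

By \eqref{eq:net}, $\gg T^{n-1}$ of these points have $t\leq T$. By
\eqref{eq:few}, $\gg T^{n-2}$ of them share the same $t$. Since $n\geq3$ and
bounded subsets of $X\cap\OO^{n+1}$ are finite, this $t$ tends to infinity with
$T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:high}]
Take a large $t$ as in Lemma \ref{lem:squares}. For each solution $z$, put
$v=\sum z_ie_i$ and $s=t+e_0v\in\QQ$. A rotation about $o$ conjugates $s$ to
$t+\sqrt{f(v)}\,e_0e_1$, which is of the form \eqref{eq:quat}. Hence $s$ is a
translation in $\Gamma$ with real part $t$. It commutes with the vectors
orthogonal to $e_0$ and $v$, so its axis is the line $\HS^n\cap(\R e_0+\R v)$
through $o$. Only $z$ and $-z$ give the same line. By Proposition
\ref{prop:systole} and Lemma \ref{lem:vol}, we may thus apply Proposition
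\ref{prop:count} with
\[
m\gg t^{n-2}\gg\vol(M(t))^{\frac{2(n-2)}{(n+1)(n+2)}} .
\]
As before, $\vol(M(t))\to\infty$ and $\sys(M(t))\ll\log\vol(M(t))$, and the
theorem follows.
\end{proof}

\end{document}
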